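# The degree of the moduli space of dormant opers — a short proof of Joshi's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Joshi's formula for the degree of the scheme of dormant $\mathfrak{sl}_n$-opers, for every smooth projective curve of genus $g>1$ in characteristic $p>n$. This contains Wakabayashi's theorem on the generic degree. A Wronskian relates dormant opers to a finite Quot-scheme, and one torus localization gives its length. The proof needs neither stable curves, nor generic étaleness, nor a lifting to characteristic zero. The required case of the Vafa–Intriligator formula is proved along the way.

## 0. Introduction

The subject of this paper is the following identity.

**Joshi's conjecture** (cf. [Jos], Conjecture 8.1).
$$
\deg\bigl(\mathfrak{Op}^{\mathrm{Zzz}}_{\mathfrak{sl}_n,X}/k\bigr)=\frac{p^{(n-1)(g-1)-1}}{n!}\sum_{\substack{(\zeta_1,\dots,\zeta_n)\in\mathbb C^n\\ \zeta_i^p=1,\ \zeta_i\ne\zeta_j\ (i\ne j)}}\frac{\bigl(\prod_i\zeta_i\bigr)^{(n-1)(g-1)}}{\prod_{i\ne j}(\zeta_i-\zeta_j)^{g-1}}.\tag{0.1}
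$$

Here $X$ is a smooth projective curve of genus $g>1$ over an algebraically closed field $k$ of characteristic $p$. The scheme $\mathfrak{Op}^{\mathrm{Zzz}}_{\mathfrak{sl}_n,X}$ classifies the $\mathfrak{sl}_n$-opers on $X$ that are *dormant*, i.e., have vanishing $p$-curvature. It is finite, and its degree is its length.

### 0.1. The counting problem

For $n=g=2$, the value $(p^3-p)/24$ was found by Mochizuki [Moc], Lange–Pauly [LP] and Osserman [Oss]. Joshi and Pauly [JP] proved finiteness in higher rank and related dormant opers to subsheaves of a Frobenius direct image. Joshi obtained (0.1) by predicting that Holla's count of the maximal subbundles of a general stable bundle over $\mathbb C$ (cf. [Hol]) remains valid for this direct image.

Wakabayashi treated the general curve, first for $n=2$ (cf. [Wak1]) and then for all $n$ with $p>n\cdot\max\{g-1,2\}$ (cf. [Wak2], Theorem H).

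### 0.2. Comparison with earlier arguments

The argument of [Wak2] passes through generic étaleness. For this purpose opers are extended to pointed stable curves, glued, and studied on the three-pointed line. The points of the Quot-scheme are then lifted to characteristic zero, where Holla's theorem is quoted.

Our starting observation is that étaleness is unnecessary. The Quot-scheme is the zero scheme of a section of a rank $r$ bundle on a smooth scheme of dimension $r$. Once it is *finite*, its length is an intersection number. We may therefore keep the curve fixed and degenerate the Frobenius direct image to a sum of line bundles.

The ingredients have the following sources.

- The Quot-scheme, the factor $p^g$, and the idea of proving finiteness by combining "affine" with "proper" are due to [JP], [Jos] and [Wak1]. The passage between opers and differential operators is that of [BD]. We reprove what is needed using Wronskians.
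- The localization is an adaptation of the proof of the Vafa–Intriligator formula by Marian and Oprea [MO], who treat the trivial bundle over $\mathbb C$.
- The presentation as a zero scheme comes from [MO] and [Gil]. Its localization is the basic case of [GP].
- Split bundles and sums over the roots of a Bethe equation are used in [OSX], through the Lagrange–Bürmann formula. We carry out that step as a change of variable in a residue.

### 0.3. Structure and main theorems

**Theorem A.** *Let $1<n<p$ and $g>1$. For every curve $X$ as above, $\mathfrak{Op}^{\mathrm{Zzz}}_{\mathfrak{sl}_n,X}$ is a finite $k$-scheme and (0.1) holds. In particular, over any perfect field of characteristic $p$ and for any nonzero $\hslash$ in that field, the generic degree of $\mathfrak{Op}^{\mathrm{Zzz}}_{\mathfrak{sl}_n,\hslash,g,0}$ over $\overline{\mathfrak M}_{g,0}$ is the right-hand side of (0.1).*

The second assertion contains [Wak2], Theorem H. Section 1 reduces Theorem A to the following statement, which is proved in Sections 2 and 3. The Quot-scheme $Q(\mathcal E)$ is defined in §0.4.

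**Theorem B.** *Let $C$ be a curve of genus $g>1$ in any characteristic, and let $0<n<N$. Let $\mathcal E$ be a vector bundle on $C$ of rank $N$ and degree $(N-n)(g-1)$. If $Q(\mathcal E)$ is finite, then*
$$
\deg(Q(\mathcal E)/k)=\frac{N^{n(g-1)}}{n!}\sum_{\substack{(\zeta_1,\dots,\zeta_n)\in\mathbb C^n\\ \zeta_i^N=1,\ \zeta_i\ne\zeta_j\ (i\ne j)}}\frac{\bigl(\prod_i\zeta_i\bigr)^{(n-1)(g-1)}}{\prod_{i\ne j}(\zeta_i-\zeta_j)^{g-1}}.
$$

Section 4 concludes the proof and comments on reducedness. No result of [Wak2] is used.

### 0.4. Notation and conventions

The field $k$ is algebraically closed, and curves are smooth, projective and connected. A subscript $S$ denotes base change to a locally noetherian $k$-scheme $S$. Connections are relative to $S$, and $\pi$ denotes the projection $C\times S\to S$.

For a vector bundle $\mathcal E$ on a curve $C$, let $Q(\mathcal E)$ be the projective Quot-scheme of subsheaves of rank $n$ and degree $0$. Its $S$-points are the isomorphism classes of maps $\phi:\mathcal V\to\mathcal E_S$, with $\mathcal V$ a rank $n$ vector bundle, such that on each geometric fibre $\phi$ is injective and $\deg\mathcal V=0$.

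Chow groups have rational coefficients, and $e(-)$ is the top Chern class, equivariant when a torus acts. The symmetric power $\mathrm{Sym}^dC$ is empty for $d<0$.

## 1. Comparison with a Quot-scheme

In this section we express the degree of the moduli space of dormant opers through a Quot-scheme. Assume $1<n<p$. Let $F:X\to X^{(1)}$ be the relative Frobenius morphism, and write $\Omega=\Omega_{X/k}$. For a local coordinate $x$, put $\partial=d/dx$.

### 1.1. Opers and Wronskians

Let $B\subset\mathrm{PGL}_n$ be the upper triangular subgroup. An *$\mathfrak{sl}_n$-oper* on $X_S$ is a $B$-bundle with a connection on the induced $\mathrm{PGL}_n$-bundle, subject to the following condition. In a local trivialization of the $B$-bundle the connection is $d+A\,dx$, where the entries $A_{i+1,i}$ are units and $A_{ij}=0$ for $i>j+1$. The isomorphism classes of dormant opers form the functor $\mathfrak{Op}^{\mathrm{Zzz}}_{\mathfrak{sl}_n,X}$.

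Since $\mathrm{Pic}^0(X)(k)$ is divisible, we can fix a line bundle $\mathcal L$ of degree $-(n-1)(g-1)$ and an isomorphism
$$\mathcal L^{\otimes n}\otimes\Omega^{\otimes n(n-1)/2}\cong\mathcal O_X.$$

Consider a triple $(\mathcal H,\nabla,\lambda)$, where $(\mathcal H,\nabla)$ is a rank $n$ bundle with connection on $X_S$ and $\lambda:\mathcal H\to\mathcal L_S$ is linear. Trivialize $\mathcal L$ locally, so that $\lambda$ is a section of $\mathcal H^\vee$, and put $\lambda^{(i)}=\nabla_\partial^i\lambda$.

Multiplying $\lambda$ and $\partial$ by units $u$ and $v$ changes $\lambda^{(i)}$ into $uv^i\lambda^{(i)}$ plus a combination of lower derivatives. Hence the *Wronskian*
$$
W=\lambda\wedge\lambda^{(1)}\wedge\dots\wedge\lambda^{(n-1)}:\ \det\mathcal H\longrightarrow\bigl(\mathcal L^{\otimes n}\otimes\Omega^{\otimes n(n-1)/2}\bigr)_S=\mathcal O_{X_S}
$$
is globally defined. Adding a scalar $1$-form to $\nabla$ changes $\lambda^{(i)}$ only by lower derivatives, so it does not change $W$. We call the triple a *framed oper* if $W$ is an isomorphism.

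Let $G(S)$ be the set of connections on $\mathcal O_{X_S}$ with vanishing $p$-curvature.

**Proposition 1.1.** *The functor of isomorphism classes of dormant framed opers is isomorphic to $\mathfrak{Op}^{\mathrm{Zzz}}_{\mathfrak{sl}_n,X}\times G$. The functor $G$ is a finite $k$-scheme of degree $p^g$.*

*Proof.* Identify $B$ with the group of invertible upper triangular matrices whose last diagonal entry is $1$. Given a $B$-bundle, tensor the associated vector bundle with $\mathcal L$. In this way a $B$-bundle is the same as a bundle $\mathcal H$ with a complete flag $\mathcal H_1\subset\dots\subset\mathcal H_n=\mathcal H$ and a surjection $\lambda:\mathcal H\to\mathcal L_S$ with kernel $\mathcal H_{n-1}$.

As $p\nmid n$, the homomorphism $\mathrm{GL}_n\to\mathrm{PGL}_n\times\mathbb G_m$ induces an isomorphism of restricted Lie algebras. So a connection $\nabla$ on $\mathcal H$ is the same as a connection $\overline\nabla$ on the $\mathrm{PGL}_n$-bundle together with a connection on $\det\mathcal H$. Its $p$-curvature vanishes if and only if both of theirs do.

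The oper condition on $\overline\nabla$ says that $\nabla_\partial$ sends each step of the flag into the next and induces isomorphisms of the successive quotients. Dually, it says that $\lambda,\dots,\lambda^{(i-1)}$ is a basis of the annihilator of $\mathcal H_{n-i}$ for every $i\le n$. This holds if and only if $W$ is an isomorphism and the flag is the one that these sections define. In that case $W$ depends only on the oper, and it identifies connections on $\det\mathcal H$ with connections on $\mathcal O_{X_S}$. All these identifications respect isomorphisms and base change, which proves the first assertion.

If $\omega=f\,dx$ locally, the $p$-curvature of $d+\omega$ takes the value $f^p+\partial^{p-1}f$ on $\partial$. So it vanishes if and only if $\omega^{(1)}=\mathrm{Car}(\omega)$. Here $\omega^{(1)}$ is the Frobenius twist of $\omega$, and $\mathrm{Car}$ is the $\mathcal O_S$-linear Cartier operator. Write $\omega=\sum a_i\omega_i$ in a basis of $H^0(X,\Omega)$. The $\omega_i^{(1)}$ form a basis of $H^0(X^{(1)},\Omega_{X^{(1)}/k})$, so the condition reads
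$$a_i^p=\sum_j c_{ij}a_j\qquad(1\le i\le g)$$
for some $c_{ij}\in k$. The resulting quotient of $k[a_1,\dots,a_g]$ has as a basis the monomials with all exponents less than $p$. ∎

### 1.2. Cartier descent and finiteness

**Proposition 1.2.** *The functor of isomorphism classes of dormant framed opers is represented by $Q(F_*\mathcal L)$, and this scheme is finite.*

*Proof.* By Cartier's theorem (cf. [Kat], Theorem 5.1), $\mathcal V\mapsto(F^*\mathcal V,\nabla^{\mathrm{can}})$ is an equivalence from vector bundles on $X^{(1)}_S$ to bundles on $X_S$ with a connection of zero $p$-curvature. By adjunction, maps $\lambda:F^*\mathcal V\to\mathcal L_S$ correspond to maps $\phi:\mathcal V\to(F_*\mathcal L)_S$. We must show that $W$ is an isomorphism exactly when $\phi$ defines a point of $Q(F_*\mathcal L)$. Both conditions can be tested on geometric fibres.

On such a fibre, let $f_1,\dots,f_n$ be the images under $\phi$ of a local basis of $\mathcal V$. This basis is horizontal, so $W$ is given by $\det(\partial^{i-1}f_j)$. In any differential field, this determinant is nonzero if and only if the $f_j$ are linearly independent over the constants. Here the constants form the function field of $X^{(1)}$. Thus $W\ne0$ if and only if $\phi$ is injective. Moreover, a nonzero map $F^*\det\mathcal V\to\mathcal O_X$ is an isomorphism if and only if $\deg\mathcal V=0$. This proves representability.

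Let $\mathcal J$ be the bundle of $(n-1)$-jets of $\mathcal L$. The jet map $\mathcal L\to\mathcal J$ is locally $f\mapsto(\partial^if/i!)_{0\le i<n}$, so it is $\mathcal O_{X^{(1)}}$-linear. Composing it with $\phi$ yields a map $F^*\mathcal V\to\mathcal J_S$ whose determinant is $W$, up to a nonzero constant. For a framed oper this map is an isomorphism. It carries $\lambda$ to the projection $\mathcal J_S\to\mathcal L_S$, and $\nabla$ to a connection on $\mathcal J_S$.

A dormant framed oper is therefore determined by a connection on the fixed bundle $\mathcal J$. Such connections form an affine space or the empty scheme. So the projective scheme $Q(F_*\mathcal L)$ admits a monomorphism to an affine scheme, and it is finite. ∎

**Corollary 1.3.** *$\mathfrak{Op}^{\mathrm{Zzz}}_{\mathfrak{sl}_n,X}$ is a finite $k$-scheme of degree $p^{-g}\deg(Q(F_*\mathcal L)/k)$.*

*Proof.* The two propositions give $Q(F_*\mathcal L)\cong\mathfrak{Op}^{\mathrm{Zzz}}_{\mathfrak{sl}_n,X}\times G$. The first factor is represented by the fibre over $d\in G(k)$, and degrees multiply. ∎

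## 2. Degeneration and localization

Let $C$ and $\mathcal E$ be as in Theorem B. In this section we write $\deg(Q(\mathcal E)/k)$ as a sum of integrals over symmetric powers of $C$.

### 2.1. Two facts from intersection theory

Both facts hold in any characteristic.

**(I)** (cf. [Ful], §§6.2–6.4 and Proposition 14.1.) Let $\sigma$ be a section of a rank $r$ bundle $\mathcal B$ on a scheme $M$. For each closed subscheme $Y\subset M$ there is a refined Gysin map $0^!:A_*(Y)\to A_{*-r}(Z)$, where $Z$ is the zero scheme of $\sigma|_Y$. These maps commute with proper push-forward, Chern classes and other Gysin maps. Suppose that $Y$ is smooth, that $\sigma|_Y$ lies in a subbundle $\mathcal B'\subset\mathcal B|_Y$, and that $Z$ has codimension $\operatorname{rk}\mathcal B'$ in $Y$. Then
$$0^![Y]=e(\mathcal B/\mathcal B')\cap[Z].$$
The same holds in equivariant Chow groups, since they are Chow groups of mixed quotients.

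**(II)** (cf. [EG], Theorem 2.) Let a torus $T$ act on a smooth, not necessarily complete, variety $M$. The components $Y$ of $M^T$ are smooth, and the normal bundle $\mathcal N_Y$ is the part of $\mathcal T_M|_Y$ of nonzero weight. After tensoring $A_*^T(M)$ with the fraction field of $A_T^*(\mathrm{pt})$, we have
$$[M]=\sum_Y\iota_{Y*}\bigl(e(\mathcal N_Y)^{-1}\cap[Y]\bigr).$$

### 2.2. Degeneration to a split bundle

Choose a flag of subbundles $\mathcal E^1\subset\dots\subset\mathcal E^N=\mathcal E$ whose successive quotients are line bundles $\mathcal L_1,\dots,\mathcal L_N$. Put $l_a=\deg\mathcal L_a$. The sheaf
$$\widetilde{\mathcal E}=\sum_a s^a\mathcal E^a[s]\subset\mathcal E[s]$$
is a vector bundle on $C\times\mathbb A^1$. Its fibres $\mathcal E_s$ satisfy $\mathcal E_1=\mathcal E$ and $\mathcal E_0=\bigoplus_a\mathcal L_a$.

Let $\widetilde Q\to\mathbb A^1$ be the relative Quot-scheme. It is projective over $\mathbb A^1$, with fibres $Q(\mathcal E_s)$. By Serre vanishing there is an effective divisor $D$ on $C$ such that
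$$H^1(C,\mathcal V^\vee\otimes\mathcal E_s(D))=0\tag{2.1}$$
at every point of $\widetilde Q$. Let $\widetilde M$ be the open subscheme defined by (2.1) in the relative Quot-scheme with fibres $Q(\mathcal E_s(D))$. We also write $\mathcal V$ for the universal subsheaf.

The morphism $\widetilde M\to\mathbb A^1$ is smooth. Indeed, across a small extension of Artin rings the bundle $\mathcal V$ lifts because $C$ is a curve, and then $\phi$ lifts by (2.1). The relative tangent bundle is $\mathcal T=\pi_*\mathcal Hom(\mathcal V,\widetilde{\mathcal E}(D)/\mathcal V)$, and the corresponding $R^1\pi_*$ vanishes by (2.1).

The universal map $\phi$ induces a section $\sigma$ of the vector bundle
$$\mathcal B=\pi_*\bigl(\mathcal V^\vee\otimes(\widetilde{\mathcal E}(D)/\widetilde{\mathcal E})\bigr)$$
on $\widetilde M$. This section vanishes on an $S$-point exactly when $\phi$ factors through $\widetilde{\mathcal E}$. So its zero scheme is $\widetilde Q$. In $K$-theory,
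$$\mathcal B-\mathcal T=R\pi_*(\mathcal V^\vee\otimes\mathcal V)-R\pi_*(\mathcal V^\vee\otimes\widetilde{\mathcal E}).\tag{2.2}$$
By Riemann–Roch, the right-hand side has rank $n(N-n)(g-1)-n\deg\mathcal E=0$. Thus each fibre $M_s$ of $\widetilde M$ has pure dimension $\operatorname{rk}\mathcal B$.

**Proposition 2.1.** *We have $\deg(Q(\mathcal E)/k)=\deg 0^![M_0]$.*

*Proof.* The class $0^![\widetilde M]\in A_1(\widetilde Q)$ specializes to $0^![M_s]\in A_0(Q(\mathcal E_s))$, because Gysin maps commute. Since $\widetilde Q$ is proper over $\mathbb A^1$, these classes all have the same degree (cf. [Ful], Proposition 10.2). The zero scheme $Q(\mathcal E)\subset M_1$ is finite by assumption. So (I), with $\mathcal B'=\mathcal B$, gives $0^![M_1]=[Q(\mathcal E)]$, and the degree of this cycle is the length of $Q(\mathcal E)$. ∎

### 2.3. The fixed loci

Let $T=\mathbb G_m^N$, with standard characters $t_1,\dots,t_N$, and put $K=\mathbb Q(t_1,\dots,t_N)$. Let $T$ act on $\mathcal L_a$ with weight $-t_a$. Then $T$ acts on $M_0$, the section $\sigma$ is invariant, and (2.2) holds equivariantly on $M_0$.

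A subsheaf of $\mathcal E_0(D)$ is fixed exactly when it is the sum of its weight components. It then has the form $\mathcal V=\bigoplus_{i\in I}\mathcal V_i$, where $\mathcal V_i\subset\mathcal L_i(D)$ is a line bundle of some degree $-m_i$ and
$$I\subset\{1,\dots,N\},\qquad|I|=n,\qquad m\in\mathbb Z^I,\qquad\sum_{i\in I}m_i=0.\tag{2.3}$$
The corresponding part $Y_{I,m}$ of $M_0^T$ is open in $\prod_{i\in I}\mathrm{Sym}^{l_i+m_i+\deg D}C$. The zero scheme of $\sigma$ on $Y_{I,m}$ is given by the conditions $\mathcal V_i\subset\mathcal L_i$. So it is
$$Z_{I,m}=\prod_{i\in I}\mathrm{Sym}^{l_i+m_i}C,$$
which is empty or of codimension $n\deg D$.

**Proposition 2.2.** *We have $\deg(Q(\mathcal E)/k)=\sum_{I,m}\gamma_{I,m}$, where the sum runs over (2.3) and*
$$
\gamma_{I,m}=\int_{Z_{I,m}}\frac{\prod_{i,j\in I,\ i\ne j}e\bigl(R\pi_*(\mathcal V_i^\vee\otimes\mathcal V_j)\bigr)}{\prod_{i\in I}\prod_{a\ne i}e\bigl(R\pi_*(\mathcal V_i^\vee\otimes\mathcal L_a)\bigr)}\in K.
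$$

*Proof.* On $Y_{I,m}$ the invariant section $\sigma$ lies in the weight zero part
$$\mathcal B'=\bigoplus_{i\in I}\pi_*\bigl(\mathcal V_i^\vee\otimes(\mathcal L_i(D)/\mathcal L_i)\bigr),$$
which has rank $n\deg D$. By (I), $0^![Y_{I,m}]=e(\mathcal B/\mathcal B')\cap[Z_{I,m}]$.

Apply $0^!$ to the formula (II) for $M_0$, and push forward from the projective scheme $Q(\mathcal E_0)$ to a point. This gives
$$\deg0^![M_0]=\sum_{I,m}\int_{Z_{I,m}}\frac{e(\mathcal B/\mathcal B')}{e(\mathcal N_{Y_{I,m}})}.$$
The integrand is the Euler class of the part of (2.2) of nonzero weight, which is the integrand defining $\gamma_{I,m}$. Now use Proposition 2.1. ∎

## 3. The Vafa–Intriligator formula

We now show that the numbers $\gamma_{I,m}$ are Laurent coefficients of a single rational function, and then add them up.

### 3.1. Classical formulas on symmetric powers

We work modulo numerical equivalence. Fix a point $o\in C$. Let $\theta$ denote the theta class on any $\mathrm{Pic}^d(C)$. It is invariant under translation and inversion. Let $x$ be the class of the divisor $o+\mathrm{Sym}^{d-1}C$ in $\mathrm{Sym}^dC$. We use two classical formulas (cf. [Mat] and [KL] in arbitrary characteristic, and [ACGH], Chap. VII, over $\mathbb C$).

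- If $\mathcal P$ is the Poincaré bundle on $C\times\mathrm{Pic}^d(C)$ that is trivial along $o$, then $c(R\pi_*\mathcal P)=\exp(-\theta)$.
- (Poincaré's formula.) For $0\le j\le d$, we have $\int_{\mathrm{Sym}^dC}x^{d-j}\theta^j/j!=\binom gj$.

Let $Z$ be a smooth projective variety, and let $\mathcal M$ be a line bundle on $C\times Z$ of fibre degree $d$ on which $T$ acts with nonzero weight. Let $z$ be the equivariant first Chern class of $\mathcal M|_{o\times Z}$. Let $\theta_{\mathcal M}$ be the pull-back of $\theta$ by the classifying map $Z\to\mathrm{Pic}^d(C)$. The bundle $\mathcal M$ is the pull-back of $\mathcal P$ twisted by $\mathcal M|_{o\times Z}$, so the first formula gives
$$e(R\pi_*\mathcal M)=z^{d+1-g}\exp(-\theta_{\mathcal M}/z).\tag{3.1}$$

For power series $\alpha$ and $\beta$, the second formula gives
$$
\int_{\mathrm{Sym}^dC}\alpha(x)\exp\bigl(\theta\beta(x)\bigr)=\operatorname*{Res}_{x=0}\ \alpha(x)\,x^{g-1-d}\Bigl(\frac1x+\beta(x)\Bigr)^g dx.\tag{3.2}
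$$
Indeed, both sides are the coefficient of $x^d$ in $\alpha(x)(1+x\beta(x))^g$. This also holds for $d<0$, when both sides vanish.

### 3.2. The contribution of a fixed locus

Put $P(z)=\prod_a(z-t_a)$ and $R(z)=\prod_a(z-t_a)^{l_a}$. For variables $(z_i)_{i\in I}$, put
$$
\Delta=\prod_{i,j\in I,\ i\ne j}(z_i-z_j),\qquad\Phi\bigl((z_i)_{i\in I}\bigr)=\Delta^{1-g}\prod_{i\in I}\frac{P'(z_i)^{g-1}}{R(z_i)}.
$$
The roots $t_a$ of $P$ are simple. So there are unique series $\zeta_a(w)\in K[[w]]$ with $\zeta_a(0)=t_a$ and $P(\zeta_a(w))=w$.

**Proposition 3.1.** *The number $\gamma_{I,m}$ is the coefficient of $\prod_{i\in I}w_i^{m_i}$ in the Laurent series $\Phi\bigl((\zeta_i(w_i))_{i\in I}\bigr)$.*

*Proof.* Let $x_i$ and $\theta_i$ be the classes $x$ and $\theta$ on the $i$-th factor of $Z_{I,m}$. The equivariant first Chern class of $\mathcal V_i^\vee$ along $o$ is $z_i=t_i+x_i$.

In the numerator of $\gamma_{I,m}$, pair the factor $(i,j)$ with the factor $(j,i)$. The two line bundles are mutually inverse, so they have the same theta class and opposite values of $z$. The exponentials in (3.1) therefore cancel, leaving
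$$(-1)^{m_i+m_j}\bigl((z_i-z_j)(z_j-z_i)\bigr)^{1-g}.$$
The product of the signs is $(-1)^{(n-1)\sum m_i}=1$. So the numerator is $\Delta^{1-g}$.

Applying (3.1) to the denominator as well, we obtain
$$
\gamma_{I,m}=\int_{Z_{I,m}}\Delta^{1-g}\prod_{i\in I}\prod_{a\ne i}(z_i-t_a)^{g-1-l_a-m_i}\exp\Bigl(\frac{\theta_i}{z_i-t_a}\Bigr).
$$
Now apply (3.2) to each factor, with $d=l_i+m_i$ and $x=z_i-t_i$. It supplies exactly the missing terms $a=i$, both in the product and in the sum $\sum_a(z_i-t_a)^{-1}=P'(z_i)/P(z_i)$. Hence
$$
\gamma_{I,m}=\operatorname*{Res}_{(z_i=t_i)_{i\in I}}\Delta^{1-g}\prod_{i\in I}\frac{P(z_i)^{g-1-m_i}}{R(z_i)}\Bigl(\frac{P'(z_i)}{P(z_i)}\Bigr)^g dz_i
=\operatorname*{Res}_{(z_i=t_i)_{i\in I}}\Phi\prod_{i\in I}\frac{dP(z_i)}{P(z_i)^{m_i+1}}.
$$
The change of variables $w_i=P(z_i)$ gives the assertion. ∎

### 3.3. Proof of Theorem B

The series in Proposition 3.1 lies in $\prod_iw_i^{-l_i}\cdot K[[(w_i)_{i\in I}]]$, so we may set every $w_i$ equal to $w$. Summing its coefficients over $\sum m_i=0$ then amounts to taking the constant term in $w$. By Proposition 2.2, $\deg(Q(\mathcal E)/k)$ is thus the coefficient of $w^0$ in
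$$
\Sigma=\sum_{|I|=n}\Phi\bigl((\zeta_i)_{i\in I}\bigr)=\sum_{|I|=n}\ \prod_{i\in I}\Bigl(R(\zeta_i)^{-1}\prod_{a\notin I}(\zeta_i-\zeta_a)^{g-1}\Bigr).\tag{3.3}
$$
Here $\zeta_a=\zeta_a(w)$, and the second equality holds because $P(z)-w=\prod_a(z-\zeta_a)$.

Choose an integer $b\ge\max_al_a$. Then $U=P^b/R$ is a polynomial, and $R(\zeta_i)^{-1}=w^{-b}U(\zeta_i)$. So (3.3) exhibits $w^{nb}\Sigma$ as a symmetric polynomial in the roots of $P(z)-w$, with coefficients in $\mathbb Z[t_1,\dots,t_N]$. It follows that
$$\Sigma\in\mathbb Z[t_1,\dots,t_N,w^{\pm1}],$$
and that its value at complex $t_a$ and $w\ne0$ is given by (3.3), evaluated at the complex roots of $P(z)-w$.

Give the $t_a$ and $\zeta_a$ degree $1$, and give $w$ degree $N$. Then $\Sigma$ is homogeneous of degree $n(N-n)(g-1)-n\sum_al_a=0$. A monomial of degree $0$ involves $w$ if and only if it involves some $t_a$. The coefficient of $w^0$ in $\Sigma$ is therefore its value at $t_1=\dots=t_N=0$, $w=1$.

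At this point $P(z)=z^N$ and $R(z)=z^{(N-n)(g-1)}$, and the $\zeta_a$ are the $N$-th roots of unity. Moreover
$$\frac{P'(z)^{g-1}}{R(z)}=N^{g-1}z^{(n-1)(g-1)}.$$
Substitute this into $\sum_I\Phi$, and replace each subset $I$ by its $n!$ orderings. The result is the formula of Theorem B. ∎

## 4. Joshi's conjecture

*Proof of Theorem A.* The bundle $F_*\mathcal L$ on $X^{(1)}$ has rank $p$. Since $\chi(F_*\mathcal L)=\chi(\mathcal L)=-n(g-1)$, its degree is $(p-n)(g-1)$. The scheme $Q(F_*\mathcal L)$ is finite by Proposition 1.2, so Theorem B applies with $N=p$. By Corollary 1.3 it remains to divide by $p^g$. As $n(g-1)-g=(n-1)(g-1)-1$, we obtain (0.1).

For $\hslash\ne0$, the map $\nabla\mapsto\hslash\nabla$ identifies opers with $(\mathfrak{sl}_n,\hslash)$-opers and multiplies the $p$-curvature by $\hslash^p$. So we may take $\hslash=1$. The generic degree is the length of the fibre over a geometric generic point of $\overline{\mathfrak M}_{g,0}$. That point classifies a smooth curve $X$, and the fibre is $\mathfrak{Op}^{\mathrm{Zzz}}_{\mathfrak{sl}_n,X}$. The second assertion therefore follows from the first. ∎

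**Remark 4.1.** For $n=g=2$, formula (0.1) gives $\frac p8\sum_{j=1}^{p-1}\sin^{-2}(\pi j/p)=(p^3-p)/24$, the value recalled in §0.1.

**Remark 4.2.** Like (0.1) and [Wak2], Theorem H, Theorem A computes a length. We do not prove that the scheme is reduced for general $X$. In [Wak2], Theorem G, reducedness is derived from étaleness over totally degenerate curves. The following example, which is not used above, shows that this étaleness can fail on the three-pointed line. It does not decide the case of a general unpointed curve.

Let $p=17$ and $A=k[u]/(u^2-7u+8)=k[u]/((u-12)^2)$. On $\mathbb P^1_A$ with coordinate $x$, put $y=x-1$ and
$$f_j=x^j\bigl(1+(u-j)y\bigr)\qquad(j=0,2,7).$$
The coefficients of $x^j$ and $x^{j+1}$ in $f_j$ are units. We have
$$f_2-f_0=(2u-3)y^2+(u-2)y^3,\qquad f_7-f_0\equiv(7u-28)y^2+(21u-112)y^3\pmod{y^4}.$$
The determinant of these four coefficients is $35(u^2-7u+8)=0$, and $2u-3$ is a unit. So the span of the $f_j$ has a basis whose members are divisible by $1$, $y^2$ and $y^4$ respectively.

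The Wronskian of the $f_j$ is therefore divisible by $x^6y^3$. It has degree $9$ and unit leading coefficient, so it equals $x^6y^3$ up to a unit of $A$. By Cramer's rule, the monic third-order operator annihilating the $f_j$ has regular singularities at $0,1,\infty$ and no other singularities. It defines a dormant $\mathfrak{sl}_3$-oper on the three-pointed line over $A$.

The determinant connection does not depend on $u$. If the oper were constant, the operator would therefore be constant too, as in Proposition 1.1. It would then annihilate both $f_j|_{u=12}$ and $x^jy$, hence all of $1,x,x^2,x^3,x^7,x^8$. This is impossible for an operator of order $3$. So the scheme of dormant $\mathfrak{sl}_3$-opers on the three-pointed line is not reduced in characteristic $17$.
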